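\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}

\swapnumbers
\newtheoremstyle{newplain}{5pt}{5pt}{\itshape}{}{\scshape}{. ---}{.5em}{}
\newtheoremstyle{newremark}{5pt}{5pt}{\rmfamily}{}{\scshape}{. ---}{.5em}{}
\theoremstyle{newplain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{newremark}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\bL}{\mathbf{L}}
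\newcommand{\ind}{\mathbf{1}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\rmcard}{card}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Versions of measurable spaces with negligibles]{Cccc and lld
  versions of measurable spaces\\ with negligibles, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bouafia and De Pauw on the
  existence of cccc versions and of localizable locally determined
  (lld) versions of measurable spaces with negligibles. The gluing of
  measurable maps is replaced by the explicit choice of an index at
  almost every point. Two hypotheses turn out to be unnecessary: every
  saturated space has a cccc version, and countable separation is not
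  needed for the lld version. The remaining hypothesis, a bound on a
  cardinal, is shown to be sharp.
\end{abstract}

\maketitle

\tableofcontents

\section{Foreword}

Beyond $\sigma$-finite measure spaces, $\bL_\infty$ need not be the
dual of $\bL_1$. Bouafia and De Pauw \cite{BDP.21,BDP.23} restore the
duality by passing from the given space $X$ to a space $\hat X$ that
lies over it. Their construction depends only on which sets are
measurable and which are negligible, so they carry it out for
\textbf{measurable spaces with negligibles}, or MSNs. They single out
two classes: the \textbf{cccc} MSNs, which are direct sums of pieces
satisfying the countable chain condition, and the larger class of
localizable locally determined, or \textbf{lld}, MSNs. A cccc
(resp.\ lld) \textbf{version} of $X$ is a supremum preserving morphism
$p \colon \hat X \to X$ with cccc (resp.\ lld) source, through which
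every other such morphism $q$ factors in exactly one way.
\[
\begin{tikzcd}
  Y \arrow[rd, swap, "q"] \arrow[rr, dotted, "\exists!\, r"] & &
  \hat X \arrow[ld, "p"] \\ & X &
\end{tikzcd}
\]
Full definitions are in Section~\ref{sec:msn}. We prove the following,
in \ref{main} and \ref{general}.

\begin{Theorem*}
  Let $(X,\calA,\calN)$ be a saturated MSN.
  \begin{enumerate}
  \item[(A)] It has a cccc version.
  \item[(B)] If some collection of at most $\frc$ ccc sets is
    generating, then the cccc version is an lld version as well.
  \end{enumerate}
\end{Theorem*}

This contains the main theorem of Bouafia and De Pauw, \cite[7.4 and
  7.6]{BDP.21}. There, (A) is obtained when $X$ is \textbf{locally
  ccc}, i.e.\ when its ccc sets form a generating collection, and (B)
is obtained when each member of the collection is, in addition,
countably separated. Our numbered references and comparisons are to
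the arXiv text \cite{BDP.21}, of which \cite{BDP.23} is the journal
version. We know of no earlier proof other than theirs.

Their space $\hat X$, which we keep, is the disjoint sum of a maximal
almost disjointed family $\la Z_i \ra_{i \in I}$ of ccc sets. The
problem is to produce $r$. They do so by gluing the natural maps
$q^{-1}(Z_i) \to \hat X$, and this takes three gluing theorems: for
cccc sources and arbitrary targets \cite[6.4]{BDP.21}, for localizable
sources and real values \cite[3.13]{DEP.19}, and for lld sources and
countably separated targets \cite[6.10]{BDP.21}. It also takes a
measurable injection of $\hat X$ into $\R$ \cite[6.7, 6.8]{BDP.21},
which is where countable separation enters, and a study of the
properties of gluings \cite[6.2, 6.3]{BDP.21}.

We use none of these. A point of $\hat X$ is a pair $(x,i)$, and the
first coordinate of $r(y)$ is known in advance to be $q(y)$. Only the
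index is missing. It is enough to have a function $\sigma$ that equals
$i$ almost everywhere on $q^{-1}(Z_i)$, for each $i$, and to put
\[
r = (q,\sigma) .
\]
We call $\sigma$ a \textbf{labeling}. It is subject to no
measurability requirement, and in each of the two cases it is given by
a one-line rule, \ref{label}. A single verification, \ref{lift}, then
yields both universal properties. The proof of the theorem of Bouafia
and De Pauw ends with \ref{main}, and the only result it quotes is
Zorn's Lemma.

Apart from the space $\hat X$, the preliminary facts \ref{exhaust} and
\ref{cccc.lld} also come from \cite{BDP.21}; we prove them again. The
idea of separating at most $\frc$ almost disjoint sets by attaching
real numbers to them is classical. It is credited in \cite{DEP.19} to
McShane \cite{MCS.62}, see also Fell \cite{FEL.56}, and it serves in
\cite[7.6(A)]{BDP.21} to decompose an lld version that is assumed to
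exist. Our observation is that such a labeling, performed on the test
space $Y$, is all that the universal property requires.

The last two sections are not used in the proof of the theorem. In
Section~\ref{sec:measure} we recover its consequence for measure
spaces \cite[Section~8]{BDP.21}. In Section~\ref{sec:sharp} we show
that, with $\frc^+$ in place of $\frc$, there may be no lld version at
all. Thus the question raised in \cite[5.5]{BDP.21}, whether every
saturated MSN has one, has a negative answer.

\section{Spaces, morphisms and versions}
\label{sec:msn}

\begin{Empty}[MSNs]
  An \textbf{MSN} is a set $X$ together with a $\sigma$-algebra
  $\calA$ of measurable sets and a $\sigma$-ideal $\calN \subset
  \calA$ of negligible sets. We often denote it by $X$ alone. All our
  MSNs are \textbf{saturated}: subsets of negligible sets are
  negligible. A measurable subset of an MSN is an MSN in the obvious
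  way.

  For measurable sets, $W \perp A$ means that $W \cap A$ is
  negligible, and $W \perp \calF$ means that $W \perp F$ for all $F
  \in \calF$. A family $\la A_i \ra_{i \in I}$ of measurable sets is
  \textbf{almost disjointed} if $A_i \perp A_j$ for $i \neq j$. A
  measurable set is \textbf{ccc} if every almost disjointed family of
  non negligible subsets of it is countable.
\end{Empty}

\begin{Empty}[Essential suprema]
  An \textbf{essential supremum} of $\calF \subset \calA$ is a least
  upper bound $S \in \calA$ of $\calF$ for inclusion modulo
  $\calN$. As the upper bounds of $\calF$ are the complements of the
  sets $W \perp \calF$, this amounts to
  \begin{equation}
    \label{sup}
    \forall W \in \calA : \quad W \perp S \iff W \perp \calF .
    \tag{$\bigstar$}
  \end{equation}
  We shall always use the definition in this form. The collection
  $\calF$ is \textbf{generating} if $X$ is an essential supremum of
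  it, i.e.\ if every $W \perp \calF$ is negligible.
\end{Empty}

\begin{Empty}[Morphisms]
  \label{morphisms}
  A map $q \colon Y \to X$ between MSNs is \textbf{measurable} if
  preimages of measurable sets are measurable and preimages of
  negligible sets are negligible. It is \textbf{supremum preserving}
  if, moreover, $q^{-1}(S)$ is an essential supremum of
  $q^{-1}(\calF)$ whenever $S$ is one of $\calF$. Such a map pulls
  generating collections back to generating collections. A
  \textbf{morphism} is a measurable map up to equality almost
  everywhere (a.e.). We allow maps to be defined only a.e. This
  changes nothing when $X \neq \emptyset$, since one can extend by a
  constant, and it is the convention of \cite[2.7]{BDP.21} when $X =
  \emptyset$.

  If $f \colon Y \to X$ and $g \colon X \to Y$ are inverse morphisms,
  then they restrict to inverse bijections between the conegligible
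  sets $\{ g \circ f = \mathrm{id} \}$ and $\{ f \circ g = \mathrm{id}
  \}$. Hence isomorphic MSNs are copies of each other, once a
  negligible set is removed from each.
\end{Empty}

\begin{Empty}[Cccc and lld MSNs]
  \label{classes}
  A \textbf{decomposition} of $Y$ is a partition $\calD$ of $Y$ into
  measurable sets such that $A \subset Y$ is measurable
  (resp.\ negligible) as soon as $A \cap D$ is, for all $D \in
  \calD$. In other words, $Y$ is the coproduct of the members of
  $\calD$. We call $Y$ \textbf{cccc} if it has a decomposition into
  ccc sets. By \ref{morphisms} this property is invariant under
  isomorphism, a negligible set being allowed as an extra piece, so it
  agrees with the definition in \cite[4.7]{BDP.21}.

  We call $Y$ \textbf{localizable} if every collection of measurable
  sets has an essential supremum. We call it \textbf{locally
    determined} if, for every generating $\calF$, a set $A \subset Y$
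  is measurable as soon as $A \cap F$ is measurable for all $F \in
  \calF$. If all these traces are negligible, then $A$ is measurable
  and $A \perp \calF$, so $A$ is negligible. Thus, \textit{in a
    locally determined MSN, a property that holds a.e.\ on each member
    of a generating collection holds a.e.} Finally, \textbf{lld} means
  localizable and locally determined.

  A \textbf{cccc version} of $X$ is a cccc MSN $\hat X$ with a
  supremum preserving map $p \colon \hat X \to X$ such that, for every
  cccc $Y$ and supremum preserving $q \colon Y \to X$, there is a
  supremum preserving $r \colon Y \to \hat X$, unique a.e., with $p
  \circ r = q$ a.e. Replacing cccc by lld throughout defines an
  \textbf{lld version}. Versions are unique up to an isomorphism that
  commutes with the maps to $X$.
\end{Empty}

\begin{Lemma}
  \label{exhaust}
  Let $\calC$ be a collection of measurable sets in an MSN. There is
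  an almost disjointed collection $\calE$ of non negligible sets, each
  contained in a member of $\calC$, such that $W \perp \calE \iff W
  \perp \calC$ for all measurable $W$.
\end{Lemma}

\begin{proof}
  By Zorn's Lemma, take a maximal almost disjointed collection $\calE$
  of non negligible subsets of members of $\calC$. If $W \perp \calE$
  and $C \in \calC$, then $W \cap C$ is negligible, or else it could
  be added to $\calE$. The converse is clear.
\end{proof}

\begin{Proposition}
  \label{cccc.lld}
  Every cccc MSN is lld.
\end{Proposition}

\begin{proof}
  Let $\calD$ be a decomposition into ccc sets and $\calF$ a
  collection of measurable sets. For $D \in \calD$,
  Lemma~\ref{exhaust} applied to $\{ D \cap F : F \in \calF \}$ gives
  a collection $\calE_D$, which is countable since $D$ is ccc. The set
  $S$ whose trace on each $D$ is $\bigcup \calE_D$ is measurable, and
  \[
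  W \perp S \iff \big[ \forall D \in \calD : W \perp \calE_D \big]
  \iff W \perp \calF .
  \]
  So $S$ is an essential supremum of $\calF$. Now let $\calF$ be
  generating and let $A$ have measurable traces on its members. Each
  $A \cap S \cap D = \bigcup_{E \in \calE_D} A \cap E$ is measurable,
  hence so is $A \cap S$. Since $S$ is conegligible, $A$ is measurable.
\end{proof}

\section{Labeling almost disjointed families}

\begin{Empty}[Labelings]
  Let $\la B_i \ra_{i \in I}$ be a family of measurable sets in an MSN
  $Y$. A \textbf{labeling} of it is a function $\sigma$ from a subset
  of $Y$ to $I$ such that, for each $i \in I$, one has $\sigma(y) = i$
  for almost every $y \in B_i$.
\end{Empty}

\begin{Lemma}[Labeling Lemma]
  \label{label}
  An almost disjointed family $\la B_i \ra_{i \in I}$ in $Y$ has a
  labeling in each of the following cases:
  \begin{enumerate}
  \item[(1)] $Y$ is cccc;
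  \item[(2)] $Y$ is localizable and $\rmcard I \leq \frc$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (1) Let $\calD$ be a decomposition into ccc sets. For $D \in \calD$,
  the set $I_D \defeq I \cap \{ i : B_i \not\perp D \}$ is
  countable. For $y \in D$ put
  \[
  \sigma(y) \defeq \text{the index $i \in I_D$ such that $y \in B_i$,}
  \]
  when there is exactly one. The set of $y \in B_i \cap D$ at which
  $\sigma(y) = i$ fails is negligible: if $i \notin I_D$ because $B_i
  \perp D$, and if $i \in I_D$ because it is covered by the countably
  many sets $B_i \cap B_j$, $j \in I_D \setminus \{i\}$. As $\calD$ is
  a decomposition, $\sigma = i$ a.e.\ on $B_i$.

  (2) We may assume that $I \subset \R$. For $t \in \Q$, let $S_t$ be
  an essential supremum of $\{ B_j : j < t \}$. Put
  \[
  \sigma(y) \defeq \inf \{ t \in \Q : y \in S_t \} ,
  \]
  when this belongs to $I$. If $t > i$ then $B_i \setminus S_t$ is
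  negligible, and if $t \leq i$ then $B_i \perp S_t$, by
  \eqref{sup}. Since $\Q$ is countable, almost every $y \in B_i$ lies
  in $S_t$ precisely for the rationals $t > i$, and then $\sigma(y) =
  i$.
\end{proof}

\section{Existence of the two versions}

\begin{Empty}[The space $\hat X$]
  \label{hat}
  Let $\la Z_i \ra_{i \in I}$ be an almost disjointed family in an MSN
  $X$. Define
  \[
  \hat X \defeq (X \times I) \cap \{ (x,i) : x \in Z_i \}, \qquad
  p(x,i) \defeq x .
  \]
  A set $F \subset \hat X$ is declared measurable (resp.\ negligible)
  when all its slices $F_i \defeq \{ x : (x,i) \in F \}$ are. The sets
  $\hat Z_i \defeq Z_i \times \{i\}$ thus form a decomposition of
  $\hat X$. We record three facts.
  \begin{enumerate}
  \item[(a)] \textit{The map $p$ is supremum preserving.} The slices
    of $p^{-1}(A)$ are the sets $A \cap Z_i$. So $p$ is measurable,
    and $W \perp p^{-1}(A)$ if and only if $W_i \perp A$ for all
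    $i$. Now apply \eqref{sup}.
  \item[(b)] \textit{If $S$ is an essential supremum of $\calF$ in
    $\hat X$, then $S_i$ is an essential supremum of $\{ F_i : F \in
    \calF \}$ in $X$.} This is \eqref{sup} for $W = (A \cap Z_i)
    \times \{i\}$, $A \in \calA$.
  \item[(c)] \textit{The set $p^{-1}(Z_i) \setminus \hat Z_i$ is
    negligible.} Its slices are $\emptyset$ and the sets $Z_i \cap
    Z_j$, $j \neq i$.
  \end{enumerate}
\end{Empty}

\begin{Proposition}
  \label{lift}
  In the setting of \ref{hat}, let $Y$ be locally determined, let $q
  \colon Y \to X$ be supremum preserving, and set $B_i \defeq
  q^{-1}(Z_i)$. Suppose that $\la B_i \ra_{i \in I}$ is generating and
  has a labeling $\sigma$. Then there is a supremum preserving $r
  \colon Y \to \hat X$, unique a.e., such that $p \circ r = q$ a.e.
\end{Proposition}

\begin{proof}
  Put $r(y) \defeq (q(y),\sigma(y))$ whenever this is a point of $\hat
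  X$. For each $i$,
  \begin{equation}
    \label{formula}
    r(y) = (q(y),i) \quad \text{for almost every } y \in B_i .
    \tag{$\blacklozenge$}
  \end{equation}
  By \ref{classes}, $r$ is defined a.e., and $p \circ r = q$ a.e. For
  $F \subset \hat X$, the sets $B_i \cap r^{-1}(F)$ and $q^{-1}(F_i)$
  differ by a negligible set, according to \eqref{formula}. Local
  determination then shows that $r^{-1}(F)$ is measurable, or
  negligible, when $F$ is. Since $\la B_i \ra_{i \in I}$ is
  generating, it also follows that, for measurable $F \subset \hat X$
  and $W \subset Y$,
  \[
  W \perp r^{-1}(F) \iff \forall i \in I : W \perp q^{-1}(F_i) .
  \]
  Let $S$ be an essential supremum of $\calF$ in $\hat X$. By
  \ref{hat}(b) and the hypothesis on $q$, we have $W \perp
  q^{-1}(S_i)$ if and only if $W \perp q^{-1}(F_i)$ for all $F \in
  \calF$. Hence $W \perp r^{-1}(S)$ if and only if $W \perp
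  r^{-1}(\calF)$, and $r$ is supremum preserving.

  Let $r'$ be measurable with $p \circ r' = q$ a.e. It sends almost
  every point of $B_i$ into $p^{-1}(Z_i)$, hence almost every point of
  $B_i$ into $\hat Z_i$, by \ref{hat}(c). So $r'$ satisfies
  \eqref{formula} too, and $r' = r$ a.e., by \ref{classes}.
\end{proof}

\begin{Theorem}
  \label{main}
  Let $\calC$ be a generating collection of ccc sets in a saturated
  MSN $X$. Let $\la Z_i \ra_{i \in I}$ list, without repetition, the
  collection obtained from $\calC$ in Lemma~\ref{exhaust}, and let
  $(\hat X,p)$ be as in \ref{hat}.
  \begin{enumerate}
  \item[(A)] $(\hat X,p)$ is a cccc version of $X$.
  \item[(B)] If $\rmcard \calC \leq \frc$, it is an lld version of $X$
    as well.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  Each $Z_i$ is ccc, so $\hat X$ is cccc, and therefore lld by
  \ref{cccc.lld}. The map $p$ is supremum preserving, by
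  \ref{hat}(a). Let $q \colon Y \to X$ be supremum preserving. The
  family $\la Z_i \ra_{i \in I}$ is almost disjointed and generating,
  hence so is $\la q^{-1}(Z_i) \ra_{i \in I}$.

  (A) If $Y$ is cccc, it is locally determined by \ref{cccc.lld}, and
  \ref{label}(1) provides a labeling. Apply \ref{lift}.

  (B) Each member of $\calC$ contains only countably many $Z_i$, so
  $\rmcard I \leq \frc$. If $Y$ is lld, \ref{label}(2) provides a
  labeling. Apply \ref{lift}.
\end{proof}

This proves the theorem of Bouafia and De Pauw, without countable
separation. One more paragraph removes the assumption that $X$ be
locally ccc.

\begin{Theorem}
  \label{general}
  Every saturated MSN $X$ has a cccc version.
\end{Theorem}

\begin{proof}
  Apply Lemma~\ref{exhaust} to the collection of all ccc sets to get
  $\la Z_i \ra_{i \in I}$. The proof of \ref{main}(A) goes through,
  provided that $\la q^{-1}(Z_i) \ra_{i \in I}$ is generating whenever
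  $Y$ is cccc and $q \colon Y \to X$ is supremum preserving.

  Suppose instead that $W \perp q^{-1}(Z_i)$ for all $i$, with $W$ non
  negligible. Intersecting $W$ with a suitable piece of $Y$, we may
  take it ccc. The collection $\calK \defeq \calA \cap \{ A : W \perp
  q^{-1}(A) \}$ contains every $Z_i$. It is not generating, because
  $q^{-1}(\calK)$ is not, so there is a non negligible $Z \perp
  \calK$. No non negligible subset of $Z$ belongs to $\calK$. Thus $A
  \mapsto W \cap q^{-1}(A)$ turns almost disjointed families of non
  negligible subsets of $Z$ into such families in $W$, and $Z$ is
  ccc. But $Z \perp Z_i$ for all $i$, so $Z \perp Z$ by
  Lemma~\ref{exhaust}, a contradiction.
\end{proof}

\section{The case of a measure space}
\label{sec:measure}

\begin{Empty}
  Let $(X,\calA,\mu)$ be a complete measure space, regarded as an MSN
  by means of its null sets. Sets of finite measure are ccc, since a
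  summable family has only countably many nonzero terms. The space is
  \textbf{semi-finite} if these sets form a generating collection. It
  is \textbf{strictly localizable} if it has a decomposition $\calD$
  into sets of finite measure with $\mu(A) = \sum_{D \in \calD} \mu(A
  \cap D)$ for all $A \in \calA$.

  For every almost disjointed generating family $\la Z_i \ra_{i \in
    I}$ and $A \in \calA$,
  \begin{equation}
    \label{sum}
    \mu(A) = \sum_{i \in I} \mu(A \cap Z_i) . \tag{$\clubsuit$}
  \end{equation}
  Indeed, $\geq$ is clear. If the sum is finite, remove from $A$ the
  countably many $Z_i$ that contribute to it. What remains is almost
  disjoint from all $Z_i$, hence negligible, and $\leq$ follows. This
  computation is standard, as is the sum measure used below; see for
  instance \cite[Section~2]{BGL.21}.
\end{Empty}

\begin{Theorem}[Bouafia and De Pauw]
  Let $(\hat X,p)$ be a cccc version of a complete semi-finite measure
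  space $(X,\calA,\mu)$.
  \begin{enumerate}
  \item[(A)] Exactly one measure $\hat\mu$ on $\hat X$ has the
    negligible sets of $\hat X$ as its null sets and satisfies $p_\#
    \hat\mu = \mu$. It does not depend on the representative $p$.
  \item[(B)] The measure space $(\hat X,\hat\mu)$ is strictly
    localizable.
  \item[(C)] The map $f \mapsto f \circ p$ is an isometry of
    $\bL_1(\mu)$ onto $\bL_1(\hat\mu)$.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  The assertions are unaffected by adding or removing a negligible
  part of $\hat X$, or by changing $p$ on it. By \ref{morphisms} and
  the uniqueness of versions, we may therefore take for $(\hat X,p)$
  the version built in \ref{main} from the sets of finite measure.

  Put $\hat\mu(F) \defeq \sum_i \mu(F_i)$. This measure has the right
  null sets, the decomposition $\la \hat Z_i \ra_{i \in I}$ makes it
  strictly localizable, and $p_\# \hat\mu = \mu$ is \eqref{sum}. By
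  \ref{hat}(c), the sets $F \cap \hat Z_i$ and $p^{-1}(F_i)$ differ by
  a negligible set. So if $\nu$ is any measure as in (A), then
  \eqref{sum} applied to $\nu$ gives $\nu(F) = \sum_i \nu(F \cap \hat
  Z_i) = \sum_i \mu(F_i)$. This proves (A) and (B).

  Since $p_\# \hat\mu = \mu$, the map in (C) is a linear isometry, and
  its range is closed. If $\hat\mu(F) < \infty$, the range contains
  $\ind_F = \sum_i \ind_{F_i} \circ p$, a series that converges in
  $\bL_1(\hat\mu)$. These indicator functions span a dense subspace.
\end{proof}

The space $\bL_1(\hat\mu)$ is the $\ell_1$ sum of the spaces
$\bL_1(Z_i,\mu)$, and $\bL_\infty(\hat\mu)$ is the $\ell_\infty$ sum of
their duals $\bL_\infty(Z_i,\mu)$. Hence the dual of $\bL_1(\mu)$ is
$\bL_\infty(\hat\mu)$.

\section{An MSN with no lld version}
\label{sec:sharp}

We combine variants of two examples of Fremlin, \cite[216D and
  216E]{FREMLIN.II}, which are recalled in \cite[7.2 and
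  6.11]{BDP.21}. The space $Y$ below is also reminiscent of Michael's
subspace \cite{MIC.55} of Bing's Example G \cite{BIN.51}. We quote the
$\Delta$-system lemma \cite[II.1.6]{KUNEN} in this form: \textit{a
  family of $\frc^+$ countable sets has a subfamily of $\frc^+$
  members whose pairwise intersections are all equal.}

\begin{Empty}[MSNs defined by filters]
  \label{filters}
  Let $\la \calG_i \ra_{i \in I}$ be proper filters on a set $T$, each
  closed under countable intersections. Call $A \subset T$ measurable
  if every $\calG_i$ contains $A$ or $T \setminus A$. For such $A$ put
  $\tau(A) \defeq I \cap \{ i : A \in \calG_i \}$, and call $A$
  negligible if $\tau(A) = \emptyset$. This is a saturated MSN, in
  which $A \perp A'$ means $\tau(A) \cap \tau(A') = \emptyset$.

  Suppose that for each $i$ there is a measurable $T_i$ with
  $\tau(T_i) = \{i\}$. Each $T_i$ is ccc. Testing \eqref{sup} on these
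  sets, we see that $S$ is an essential supremum of $\calF$ if and
  only if $\tau(S) = \bigcup_{F \in \calF} \tau(F)$. So $\la T_i
  \ra_{i \in I}$ is generating, and $T$ is localizable if $\tau$ is
  onto $\calP(I)$. Moreover $T$ is locally determined: a generating
  collection has a member $F$ in any given $\calG_i$, and if $A \cap
  F$ is measurable, then $\calG_i$ contains $A \cap F$ or $F \setminus
  A$.
\end{Empty}

\begin{Theorem}
  There is a saturated MSN that has a generating collection of
  $\frc^+$ ccc sets and no lld version.
\end{Theorem}

\begin{proof}
  \textbf{Step 1: two spaces.} Let $\rmcard I = \frc^+$, let $X$ be
  the set of two-element subsets of $I$, and put $Z_i \defeq X \cap \{
  x : i \in x \}$. Make $X$ an MSN as in \ref{filters}, the $i$th
  filter being generated by the cocountable subsets of $Z_i$. Since
  $\tau(Z_i) = \{i\}$, the $Z_i$ are ccc and form a generating family.

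  Let $Y$ be the set of collections $y \subset \calP(I)$ that have
  exactly two singletons among their members, and define $q \colon Y
  \to X$ by $q(y) \defeq \{ i : \{i\} \in y \}$. The $i$th filter on
  $Y$ is generated by the sets
  \[
  G(i,K) \defeq Y \cap \{ y : y \cap K = K[i] \}, \quad \text{where }
  K[i] \defeq K \cap \{ J : i \in J \}
  \]
  and $K \subset \calP(I)$ is countable. For fixed $i$, these sets are
  closed under countable intersections. They are nonempty, because
  $K[i] \cup \{ \{i\},\{j\} \} \in G(i,K)$ when $j \neq i$ and $\{j\}
  \notin K$. For every $J \subset I$, the set $\{ y : J \in y \}$ is
  measurable and its image under $\tau$ is $J$. Hence $Y$ is lld.

  If $\{i\} \in K$, then $q$ sends each point of $G(i,K)$ to a pair
  $\{i,j\}$ with $\{j\} \notin K$. So $q$ pulls the $i$th filter of
  $X$ back into that of $Y$. It follows that $q$ is measurable and
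  that $\tau(q^{-1}(A)) = \tau(A)$ for measurable $A$. By
  \ref{filters}, $q$ is supremum preserving and $B_i \defeq
  q^{-1}(Z_i)$ is ccc.

  \textbf{Step 2: many lifts must meet.} Suppose that $(\hat X,p)$ is
  an lld version of $X$. The ccc spaces $Z_i$ and $B_i$ are lld, by
  \ref{cccc.lld}. Their inclusions in $X$ and $Y$, and the restriction
  $B_i \to Z_i$ of $q$, are supremum preserving, by \eqref{sup}. Let
  $r \colon Y \to \hat X$ and $s_i \colon Z_i \to \hat X$ be
  everywhere defined supremum preserving lifts of $q$ and of the
  inclusion $Z_i \to X$. By uniqueness of lifts, $r = s_i \circ q$
  a.e.\ on $B_i$. This equality thus holds everywhere on some
  $G(i,K_i)$, with $\{i\} \in K_i$.

  The $\Delta$-system lemma gives $H \subset I$ of cardinal $\frc^+$
  and a countable $R$ such that $K_i \cap K_j = R$ for distinct $i,j
  \in H$. As $R$ has at most $\frc$ subsets, we can shrink $H$,
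  keeping its cardinal, so that $R[i]$ is the same for all $i \in
  H$. For distinct $i,j \in H$, the point $y \defeq K_i[i] \cup
  K_j[j]$ then lies in $G(i,K_i) \cap G(j,K_j)$, and $q(y) =
  \{i,j\}$. Therefore
  \[
  s_i(\{i,j\}) = r(y) = s_j(\{i,j\}) .
  \]

  \textbf{Step 3: a contradiction.} Choose $L \subset H$ of cardinal
  $\aleph_1$, and an essential supremum $S$ of $\{ p^{-1}(Z_i) : i \in
  L \}$. Each $s_j^{-1}(S)$ is an essential supremum of $\{ Z_i \cap
  Z_j : i \in L \}$ in $Z_j$. It is therefore cocountable in $Z_j$ if
  $j \in L$, and countable if $j \notin L$. Since $\rmcard H >
  \aleph_1$, the first fact provides $j \in H \setminus L$ such that
  $s_i(\{i,j\}) \in S$ for all $i \in L$. By Step 2, $s_j^{-1}(S)$
  contains the uncountably many pairs $\{i,j\}$, $i \in L$, which
  contradicts the second fact.
\end{proof}

\end{document}
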